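\documentclass[11pt,letterpaper]{article}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage[square]{natbib}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage{cleveref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbbm{1}}
\renewcommand{\d}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\allowdisplaybreaks

\title{Approximating the First-Best Trading Rule\\ for All Monotone Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In bilateral trade with independent private values, the Myerson--Satterthwaite theorem implies that some beneficial trades must fail. Half of the first-best expected gains-from-trade can always be recovered, but this leaves open how often agreement can be reached: the mechanism with the largest gains-from-trade may miss almost every beneficial trade. We show that a constant fraction of the first-best rule itself can be implemented. For any two priors, a single mechanism achieves $1/7$ of the first-best value of every nonnegative objective that increases with the buyer's value and decreases with the seller's cost. This includes the probability of trade and every tail probability of the realized gains. The mechanism uses a finite list of prices, and it is Bayesian incentive compatible, ex-post individually rational and strongly budget balanced. No mechanism can guarantee more than $1/e$. The guarantee extends edge by edge to matching markets, and it yields a constant fraction of the competitive gains-from-trade in a market for lemons with private information on both sides. It fails when the traders choose among many contracts.
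\end{abstract}

\section{Introduction}

The theorem of \citet{MS83} says that negotiations between privately informed traders must sometimes break down although a deal would benefit both. A long line of work has measured this failure by the expected surplus that is lost. This paper asks how much of the efficient trading rule must be given up.

\subsection{Model}
A seller holds one item. Her cost $c\sim G$ and the buyer's value $v\sim F$ are private and independent. We treat $F$ and $G$ as arbitrary probability measures on $\mathbb{R}$. A mechanism specifies payments and a probability of trade $x(v,c)$.

We call a mechanism \emph{feasible} if it is Bayesian incentive compatible (BIC), interim individually rational (IR), and runs no deficit in expectation. Our upper bounds hold for all feasible mechanisms. Our constructions have stronger properties. A mechanism is \emph{ex-post IR} if a truthful trader never gets negative utility, for any type of the other trader and any outcome of the coins. It is \emph{strongly budget balanced} (SBB) if the seller always receives exactly what the buyer pays.

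The first-best rule trades whenever $v\ge c$. We compare a mechanism with this rule through the following objectives.

\begin{definition}
A \emph{monotone objective} is a Borel function $h:\mathbb{R}^2\to[0,\infty)$ that is nondecreasing in $v$ and nonincreasing in $c$. Its first-best value is
$$\mathsf{FB}_h:=\E\big[h(v,c)\cdot\one\{v\ge c\}\big].$$
\end{definition}

The main examples are these:
\begin{itemize}
\item $h=(v-c)^+$ gives the usual first-best gains-from-trade, denoted $\mathsf{FB}$.
\item $h=1$ gives $\Pr[v\ge c]$, the first-best probability of trade.
\item $h=\one\{v-c\ge t\}$ with $t\ge0$ gives a tail probability of the first-best gains.
\item Other choices of $h$ express a planner's attitude to risk, a positive externality of each trade, or a priority for buyers of high value or sellers of low cost.
\end{itemize}

\subsection{Our Results}
For $h=(v-c)^+$ the picture is complete. \citet*{DMSW22} proved that the random-offerer mechanism, in which a fair coin picks the trader who names the price, achieves $\mathsf{FB}/8.23$. \citet{Fei22} improved this to $\mathsf{FB}/3.15$. \citet*{LQRW26} then showed that the \emph{second-best} mechanism, which maximizes the gains-from-trade among feasible mechanisms, achieves $\mathsf{FB}/2$, and that this is tight.

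These guarantees can be met by a few rare and very valuable trades. Indeed, the fixed-price, random-offerer and second-best mechanisms can each miss all but an arbitrarily small fraction of the efficient trades (\Cref{prop:old}). To our knowledge, both of the following problems were open.

\begin{problem}\label{prob:volume}
Is there always a feasible mechanism that executes a constant fraction of the efficient trades?
\end{problem}

\begin{problem}\label{prob:all}
Can one simple mechanism approximate $\mathsf{FB}_h$ for all monotone objectives $h$ at once?
\end{problem}

In \Cref{sec:main} we answer both positively.

\begin{theorem}\label{thm:main}
For any $F$ and $G$ there is a BIC, ex-post IR and SBB mechanism, trading only when $v\ge c$ and only at a finite list of prices, such that
$$\E\big[h(v,c)\cdot x(v,c)\big]\ge\tfrac17\,\mathsf{FB}_h\qquad\text{for every monotone objective }h.$$
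In particular, $\Pr[\text{trade occurs and }v-c\ge t]\ge\frac17\Pr[v-c\ge t]$ for all $t\ge0$.
\end{theorem}

The mechanism runs many fixed prices at the same time. A lottery over fixed prices gives them weights that sum to one, whereas we give every listed price a weight of at least $1/4$. This is possible because Bayesian incentives depend only on each trader's marginal probability of trading at each price. We keep these marginals and rearrange who trades with whom, so that each pair of types uses at most two prices.

For the gains-from-trade alone, $1/7$ is weaker than the known constants. However, the constant $1/2$ is out of reach for our problem.

\begin{theorem}\label{thm:upper}
For every $\kappa>1/e$ there are $F$ and $G$ for which every feasible mechanism trades with probability less than $\kappa\cdot\Pr[v\ge c]$.
\end{theorem}

Thus the optimal constants for \Cref{prob:volume,prob:all} lie in $[1/7,1/e]$. We do not determine them.

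The construction applies to any suitable family of self-financing offers. This gives two further results, which we prove for finitely supported priors.
\begin{itemize}
\item \emph{Matching markets} (\Cref{thm:market}). Under any downward-closed constraint, one BIC mechanism gives \emph{every} buyer--seller pair $1/7$ of its first-best value of every monotone objective. It is ex-post IR and never runs a deficit.
\item \emph{Adverse selection} (\Cref{thm:lemons}). When the buyer's value depends on the seller's information, the first best cannot be approximated, and the natural benchmark is the competitive equilibrium of \citet{Ake70}. Under a single-crossing condition, we obtain $1/7$ of its gains-from-trade even when the buyer's taste for quality is also private.
\end{itemize}

Finally, the phenomenon is special to one-dimensional trade. \citet*{BCWWX26} showed that half of the expected gains-from-trade remains attainable with multidimensional types. In contrast, the tail guarantee of \Cref{thm:main} fails there for every constant, already with two traders (\Cref{thm:multi}).

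\subsection{More Related Work}
The best known guarantee of the random-offerer mechanism for the gains-from-trade is $1/e$ \citep*{BWZ26}. For matching markets, \citet*{BRTW26} gave the first constant, and \citet*{BLWZ26} and \citet*{LQW26} proved the tight bound $1/2$. In \Cref{sec:market} we borrow the stable-partner property from \citet{BRTW26}. From \citet{BLWZ26} we borrow the idea of viewing the region where an edge is selected as a down-set of quantiles and thinning the first-best matching edge by edge.

\citet{HR87} showed, under regularity conditions, that dominant-strategy, ex-post IR and SBB mechanisms are lotteries over fixed prices. \citet{CGKLT17} used geometrically spaced quantiles to show that a single fixed price approximates $\mathsf{FB}$ within a factor logarithmic in $1/\Pr[v\ge c]$. Our list of prices is also geometric, and we select it by a greedy covering argument in the tradition of Vitali and of \citet{CF75}. The new step is to run the whole list at once.

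For interdependent values, \citet{DEGST25} study welfare approximation, and \citet{DR26} study the gains-from-trade in worst-case equilibria of simple mechanisms. The frequency of inefficient disagreement in real negotiations is estimated by \citet{FL25}.

\section{Bounding the Approximation Ratio}\label{sec:main}
In this section we prove \Cref{thm:main}. We work with general families of offers, since the later sections need them.

\subsection{Notational Preparations}
\begin{enumerate}
\item An \emph{offer} is a set $A\times B$, where $A$ is a half-line unbounded above and $B$ is a half-line unbounded below. Each may be open or closed. We think of $A$ and $B$ as the buyers and the sellers who accept. The \emph{corner} of the offer is $(q,r)=(F(A),G(B))$, and its \emph{area} is $qr$.
\item A family of offers is \emph{closed} if, for every $\varepsilon>0$, its corners of area at least $\varepsilon$ form a compact set. Every finite family is closed.
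\item Let $V$ be a nonincreasing quantile function of $F$, and $C$ a nondecreasing quantile function of $G$. If $(q,r)$ is uniform on $(0,1)^2$, then $(V(q),C(r))$ has the law of $(v,c)$. We regard functions of $(v,c)$ as functions on the square in this way. The set $\{q:V(q)\in A\}$ is an initial interval of length $F(A)$, and similarly for $B$. So an offer with corner $(q,r)$ becomes a subset of full measure of the rectangle $(0,q]\times(0,r]$.
\item A set $D\subseteq(0,1)^2$ is a \emph{down-set} if it contains every point that lies coordinatewise below one of its points. Down-sets are Lebesgue measurable, and $|D|$ denotes area. The sets $\{h>z\}$ of a monotone objective are down-sets.
\end{enumerate}

Our goal is the following statement, which does not mention money.

\begin{proposition}\label{prop:super}
Let $\mathcal{R}$ be a closed family of offers. There are finitely many offers $A_k\times B_k\in\mathcal{R}$, with corners $(q_k,r_k)$, weights $w_k>0$, and Borel functions $y_k\ge0$ vanishing outside $A_k\times B_k$, such that:
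\begin{enumerate}
\item[(a)] $x:=\sum_k y_k\le1$ everywhere;
\item[(b)] $\int y_k(v,c)\d G(c)=w_kr_k$ for all $v\in A_k$, and $\int y_k(v,c)\d F(v)=w_kq_k$ for all $c\in B_k$;
\item[(c)] $\E[hx]\ge\frac17\E[h\one_S]$ for every monotone objective $h$ and every Borel set $S$ contained in the union of $\mathcal{R}$.
\end{enumerate}
\end{proposition}

Part (b) says that to each trader, $y_k$ looks exactly like the $k$-th offer made with probability $w_k$.

\subsection{Selecting and Superposing the Offers}
If no offer has positive area, the empty list satisfies \Cref{prop:super}. So let $a>0$ be the largest area in $\mathcal{R}$.

\begin{lemma}\label{lem:select}
There are $n\le1+\log_2(1/a)$ offers in $\mathcal{R}$ of positive area whose corners satisfy $q_{k+1}\le q_k/2$ and $r_k\le r_{k+1}/2$ for $1\le k<n$, with the following property. For every corner $(q,r)$ of $\mathcal{R}$ of positive area there is a $k$ with
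\begin{equation}\label{eq:cover}
q<2q_k,\qquad r<2r_k,\qquad qr\le q_kr_k.
\end{equation}
\end{lemma}

\begin{proof}
Call two corners $(q,r)$ and $(q',r')$ \emph{separated} if either $q\ge2q'$ and $r\le r'/2$, or $q\le q'/2$ and $r\ge2r'$. Among the corners of positive area that are separated from all those chosen so far, repeatedly choose one of largest area. The maximum exists because separation is a closed condition and $\mathcal{R}$ is closed.

When the chosen corners are sorted by decreasing $q$, they have the stated spacing. Let $(q^*,r^*)$ be the first one chosen, so $q^*r^*=a$. Since all coordinates are at most $1$, at most $\log_2(1/q^*)$ corners precede it in the sorted list, and at most $\log_2(1/r^*)$ follow it. So the process stops within the stated number of steps.

Now take any corner $(q,r)$ of positive area. Let $(q_k,r_k)$ be the earliest chosen corner from which it is not separated; there is one because the process stopped. At that step $(q,r)$ was still eligible, so $qr\le q_kr_k$. If $q\ge2q_k$, this would give $r\le r_k/2$, and the two corners would be separated. Hence $q<2q_k$, and symmetrically $r<2r_k$.
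\end{proof}

Half-lines of the same direction are nested, so $A_1\supset\dots\supset A_n$ and $B_1\subset\dots\subset B_n$. Put $A_{n+1}=B_0=\emptyset$ and $q_{n+1}=r_0=0$, and define
$$\rho_k=\frac{q_{k+1}}{q_k},\qquad \sigma_k=\frac{r_{k-1}}{r_k},\qquad w_k=\frac{1-\max(\rho_k,\sigma_k)}{2}.$$
Then $\rho_k,\sigma_k\in[0,\frac12]$ and $w_k\in[\frac14,\frac12]$. A buyer is \emph{marginal at $k$} if $v\in A_k\setminus A_{k+1}$, and a seller is marginal at $k$ if $c\in B_k\setminus B_{k-1}$. On $A_k\times B_k$ we set
\begin{equation}\label{eq:y}
y_k(v,c)=w_k\cdot\begin{cases}
\dfrac{1-\rho_k-\sigma_k}{(1-\rho_k)(1-\sigma_k)}&\text{if both traders are marginal at }k,\\[2ex]
1/(1-\rho_k)&\text{if only the buyer is,}\\
1/(1-\sigma_k)&\text{if only the seller is,}\\
0&\text{if neither is.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:feasible}
The functions $y_k$ satisfy parts (a) and (b) of \Cref{prop:super}.
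\end{lemma}

\begin{proof}
Every value in \eqref{eq:y} lies in $[0,\frac12]$. For the first value, this uses $0\le1-\rho_k-\sigma_k\le(1-\rho_k)(1-\sigma_k)$. The indices of the offers that contain a given pair $(v,c)$ form an interval. The seller is marginal only at its first index and the buyer only at its last. So at most two terms of $\sum_k y_k(v,c)$ are nonzero, which proves (a).

For (b), the marginal sellers have mass $(1-\sigma_k)r_k$, and the other sellers in $B_k$ have mass $\sigma_kr_k$. If $v\in A_k$ is not marginal, the integral is $\frac{w_k}{1-\sigma_k}(1-\sigma_k)r_k=w_kr_k$. If $v$ is marginal, it is
$$w_kr_k\left(\frac{1-\rho_k-\sigma_k}{1-\rho_k}+\frac{\sigma_k}{1-\rho_k}\right)=w_kr_k.$$
The computation for the seller is symmetric.
\end{proof}

\subsection{Proof of Main Theorem}
Let $T$ be the union of the rectangles $(0,q]\times(0,r]$ over all corners of $\mathcal{R}$. The next lemma is the heart of part (c).

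\begin{lemma}\label{lem:down}
For every down-set $D$, we have $|D\cap T|\le7\int_D x$.
\end{lemma}

\begin{proof}
Fix $k$, drop it from $\rho_k,\sigma_k,w_k$, and use the coordinates $(\alpha,\beta)=(q/q_k,\,r/r_k)$. The $k$-th rectangle becomes $(0,1]^2$. Define its \emph{outer block} $O$, its \emph{arms} $W_1,W_2$ and its \emph{caps} $P_1,P_2$ by
\begin{gather*}
O=(\rho,1]\times(\sigma,1],\qquad W_1=(\rho,1]\times(0,\sigma],\qquad W_2=(0,\rho]\times(\sigma,1],\\
P_1=\{1<\alpha<2,\ \sigma<\beta\le1/\alpha\},\qquad P_2=\{1<\beta<2,\ \rho<\alpha\le1/\beta\}.
\end{gather*}
\begin{center}
\begin{tikzpicture}[scale=2]
\fill[gray!20] (1,0.3)--(2,0.3)--plot[domain=2:1] (\x,{1/\x})--cycle;
\fill[gray!20] (0.35,1)--plot[domain=1:2] ({1/\x},\x)--(0.35,2)--cycle;
\draw[->] (0,0)--(2.2,0) node[right]{$\alpha$};
\draw[->] (0,0)--(0,2.2) node[above]{$\beta$};
\draw[thick] (0,0) rectangle (1,1);
\draw (0.35,0)--(0.35,1) (0,0.3)--(1,0.3);
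\node at (0.68,0.65){$O$};
\node at (0.68,0.15){$W_1$};
\node at (0.17,0.65){$W_2$};
\node at (1.35,0.5){$P_1$};
\node at (0.55,1.35){$P_2$};
\node[below] at (0.35,0){$\rho$};
\node[below] at (1,0){$1$};
\node[below] at (2,0){$2$};
\node[left] at (0,0.3){$\sigma$};
\node[left] at (0,1){$1$};
\node[left] at (0,2){$2$};
\end{tikzpicture}
\end{center}

\emph{Reduction to one rectangle.} The union of the $n$ selected rectangles is the disjoint union of the cells $(q_{k+1},q_k]\times(r_{j-1},r_j]$ with $j\le k$. A cell with $j=k$ is an outer block. A cell with $j<k$ lies in exactly two arms, one of rectangle $j$ and one of rectangle $k$.

Consider a point of $T$ outside the selected rectangles. By \eqref{eq:cover}, for some $k$ its coordinates satisfy $\alpha<2$, $\beta<2$ and $\alpha\beta\le1$, and one of them exceeds $1$. If $\alpha>1$, then $\beta>\sigma$, since otherwise the point would lie in rectangle $k-1$. So the point is in $P_1$. Likewise, if $\beta>1$ it is in $P_2$.

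It therefore suffices to prove, for each $k$, that
\begin{equation}\label{eq:local}
\Delta:=7\int_D y_k-|D\cap O|-\tfrac12|D\cap W_1|-\tfrac12|D\cap W_2|\ \ge\ |D\cap P_1|+|D\cap P_2|,
\end{equation}
and to sum over $k$. Both sides scale with area, so we measure them in the coordinates $(\alpha,\beta)$.

By symmetry assume $\rho\ge\sigma$, so that $w=(1-\rho)/2$. The function $y_k$ has integral $w$, and $|O|+\frac12|W_1|+\frac12|W_2|=1-\frac{\rho+\sigma}{2}$. Hence, when $D$ contains the whole rectangle, $\Delta$ equals
$$\Gamma:=7w-1+\frac{\rho+\sigma}{2}=\frac52-3\rho+\frac\sigma2\ \ge\ 1.$$

\emph{Case 1: $D$ meets at most one cap.} Let $\theta=|D\cap O|/|O|$. If $D$ meets a column of $O$, it contains the column of $W_1$ below it. So $D$ covers at least a $\theta$ fraction of $W_1$, and likewise of $W_2$. On each arm, $7y_k-\frac12$ is a positive constant. Therefore $\Delta\ge\theta\Gamma\ge\theta$.

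If $D$ meets a row of $P_1$, it contains the row of $O$ at the same height. The set of such heights has measure at most $(1-\sigma)\theta$, and each row of $P_1$ has length at most $1$. So $|D\cap P_1|\le\theta$, and symmetrically $|D\cap P_2|\le\theta$. One of the two is zero, so \eqref{eq:local} holds.

\emph{Case 2: $D$ meets both caps.} Then $D$ contains both arms. Let $\delta=|O\setminus D|$, and let $m\le w=(1-\rho)/2$ be the value of $y_k$ on $O$. Then
$$\Delta=\Gamma-(7m-1)\delta.$$
Let $1-s$ be the supremum of $\beta$ on $D\cap P_1$, and let $1-t$ be the supremum of $\alpha$ on $D\cap P_2$. Then $O\setminus D\subseteq[1-t,1]\times[1-s,1]$, so $\delta\le st$.

The row of $P_1$ at height $\beta=1-z$ has length $\min(1,1/\beta-1)\le\min(1,2z)$. Hence
$$|D\cap P_1|\le\int_s^{1-\sigma}\min(1,2z)\d z=\frac34-\sigma-\int_0^s\min(1,2z)\d z\le\frac34-\sigma-\frac34s^2.$$
For the last step, the integral from $0$ to $s$ is $s^2$ if $s\le\frac12$, and it is $s-\frac14\ge\frac34s^2$ if $\frac12\le s\le1$. Symmetrically, $|D\cap P_2|\le\frac34-\rho-\frac34t^2$. Since $s^2+t^2\ge2st\ge2\delta$, we obtain
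\begin{align*}
\Delta-|D\cap P_1|-|D\cap P_2|
&\ge\Gamma-(7m-1)\delta-\tfrac32+\rho+\sigma+\tfrac32\delta\\
&=1-2\rho+\tfrac32\sigma-\left(7m-\tfrac52\right)\delta\\
&\ge(1-2\rho)(1-\delta)\ \ge\ 0,
\end{align*}
where we used $7m-\frac52\le1-\frac72\rho\le1-2\rho$.
\end{proof}

\begin{proof}[Proof of \Cref{prop:super}]
Parts (a) and (b) are \Cref{lem:feasible}. For (c), the set $S$ becomes a subset of $T$ in the square, and each $D_z=\{h>z\}$ is a down-set. By Tonelli's theorem and \Cref{lem:down},
\[\E[hx]=\int_0^\infty\left(\int_{D_z}x\right)\d z\ge\frac17\int_0^\infty|D_z\cap T|\d z\ge\frac17\E[h\one_S].\qedhere\]
\end{proof}

It remains to attach prices to the offers.

\begin{proof}[Proof of \Cref{thm:main}]
For each $p\in\mathbb{R}$, let $\mathcal{R}$ contain the four offers with $A\in\{[p,\infty),(p,\infty)\}$ and $B\in\{(-\infty,p],(-\infty,p)\}$. Their union is $\{v\ge c\}$.

This family is closed. Along a sequence of offers of area at least $\varepsilon$, the prices are bounded. So there is a subsequence on which the offer is constant, or the prices strictly decrease to some $p$, or they strictly increase to some $p$. In the second case the corners converge to that of $(p,\infty)\times(-\infty,p]$. In the third they converge to that of $[p,\infty)\times(-\infty,p)$.

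Apply \Cref{prop:super}, and let $p_k$ be the price of the $k$-th selected offer. On reports $(v,c)$, the mechanism trades at price $p_k$ with probability $y_k(v,c)$. With the remaining probability there is no trade and no payment. This is well defined by (a), and it is SBB. It is ex-post IR because $y_k(v,c)>0$ implies $c\le p_k\le v$.

By (b), a buyer of value $v$ who reports $v'$ has expected utility
\begin{equation}\label{eq:utility}
\sum_k w_kr_k\,(v-p_k)\,\one\{v'\in A_k\}.
\end{equation}
The set $A_k$ contains every value above $p_k$ and no value below it. So $v'=v$ maximizes every term. The seller's side is symmetric, and the mechanism is BIC. The approximation guarantee is (c).
\end{proof}

\begin{remark}
The mechanism is ordinal. It uses only the probabilities with which each price is accepted, so it is unaffected by an increasing change of the money scale. The argument for \eqref{eq:utility} is term by term, so it also applies to expected-utility traders with any attitude to risk, provided that their reservation prices have laws $F$ and $G$. Each trader only has to name the last listed price he or she accepts.
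\end{remark}

\begin{remark}
Apply \Cref{thm:main} to the pair $(v-t,c)$ and charge the buyer an extra $t>0$ on each trade. This shows that a broker can always earn $\frac17\sup_{t>0}t\Pr[v-c\ge t]$. That is a constant fraction of her optimal revenue if the two traders were merged into a single customer of value $v-c$.
\end{remark}

\section{Matching Markets}\label{sec:market}
Now there are finitely many unit-demand buyers $i$ with values $v_i\sim F_i$, and finitely many unit-supply sellers $j$ with costs $c_j\sim G_j$. Types are independent and have finite supports, and reports are restricted to these supports. The allowed outcomes form a nonempty downward-closed family of matchings. At a type profile $\mathbf t$, let $M^*(\mathbf t)$ be the allowed matching that maximizes $\sum_{(i,j)\in M}(v_i-c_j)$, with ties broken by a fixed order.

\begin{theorem}\label{thm:market}
There is a BIC and ex-post IR mechanism that always executes a subset of $M^*(\mathbf t)$, in which each matched buyer pays at least what his seller receives, and which has the following property. For every edge $e=(i,j)$ and every function $h(\mathbf t)\ge0$ that is nondecreasing in $v_i$ and nonincreasing in $c_j$,
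$$\E\big[h\cdot\one\{e\text{ is executed}\}\big]\ge\tfrac17\,\E\big[h\cdot\one\{e\in M^*\}\big].$$
\end{theorem}

\begin{proof}
Fix $e=(i,j)$ and the reports $\mathbf t_{-e}$ of all other agents. Let $S$ be the set of supported pairs $(v_i,c_j)$ at which $e\in M^*$. On $S$ we have $v_i\ge c_j$, since otherwise deleting $e$ would improve $M^*$.

Raising $v_i$ adds the same amount to every matching that covers $i$, and nothing to the others. So it leaves $M^*$ unchanged when $e\in M^*$, and the same holds for lowering $c_j$. Hence $S$ is exactly the set of supported pairs in the union of the offers $[a,\infty)\times(-\infty,b]$ with $(a,b)\in S$.

Apply \Cref{prop:super} to this finite family, with the priors $F_i$ and $G_j$. We get offers $[a_k,\infty)\times(-\infty,b_k]$ with $a_k\ge b_k$, together with $w_k$, $r_k$ and $y_k$. All of these depend only on $e$ and $\mathbf t_{-e}$.

Independently for each edge, the mechanism executes the $k$-th offer with probability $y_k(v_i,c_j)$. The buyer then pays $a_k$ and the seller receives $b_k$. Since $y_k$ vanishes at supported pairs outside $S$, only edges of $M^*(\mathbf t)$ are executed, and the outcome is allowed. Ex-post IR and the claim about payments are immediate.

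By independence and part (b), buyer $i$ with value $v$ and report $v'$ has expected utility
$$\sum_{e\ni i}\E_{\mathbf t_{-e}}\Big[\sum_kw_kr_k\,(v-a_k)\,\one\{v'\ge a_k\}\Big].$$
The profile $\mathbf t_{-e}$ does not include his report, so $v'=v$ maximizes every term. Sellers are symmetric. Finally, apply part (c) for each $\mathbf t_{-e}$ and take expectations.
\end{proof}

\begin{remark}
The mechanism never averages over the other agents' types. For each $(i,j)\in M^*(\mathbf t)$, it finds $S$ by evaluating $M^*$ once per supported pair $(v_i,c_j)$. So it runs in polynomial time whenever $M^*$ does.
\end{remark}

\begin{remark}
Suppose all matchings of a bipartite graph are allowed and ties favor larger matchings. Then $M^*$ is a maximal matching among the edges with $v_i\ge c_j$, so it has at least half the maximum size. The mechanism therefore executes, in expectation, at least $1/14$ of the largest possible number of efficient trades.
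\end{remark}

\section{Approximation under Adverse Selection}\label{sec:lemons}
\subsection{Preliminaries}
Let the seller's cost $c\sim G$ also indicate the quality of the item. The buyer has an independent private taste $b\sim F$ with $b\ge0$, and his value is
$$v(b,c)=b\,\phi(c)+\psi(c).$$
Both priors have finite support, and reports are restricted to the supports. On the support of $G$ we assume that $\phi>0$, that $\phi$ and $\psi$ are nondecreasing, and that
$$g(c):=\frac{c-\psi(c)}{\phi(c)}\quad\text{is nondecreasing.}$$
Since $v-c=\phi(c)(b-g(c))$, the last assumption is a single-crossing condition. It covers the multiplicative model $v=bc$ with $c>0$. It also covers the additive model $v=b+\psi(c)$ when $c-\psi(c)$ is nondecreasing.

With adverse selection the first best is not a useful benchmark. In Akerlof's example, $c$ is uniform on $[0,1]$ and $v=\frac32c$. All trades are efficient, but the seller's virtual cost $2c$ exceeds $v$, so no feasible mechanism trades with positive probability. We use instead the outcome of a competitive market.

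\begin{definition}
A supported pair $(b,c)$ is \emph{marketable} if there is a price $p\ge c$ with $\E_{c'\sim G}[v(b,c')\mid c'\le p]\ge p$. Define
$$\mathsf{Comp}:=\E\big[(v(b,c)-c)\cdot\one\{(b,c)\text{ is marketable}\}\big].$$
\end{definition}

The conditional expectation is nondecreasing in $p$, so the largest such price satisfies the inequality with equality. It is the highest competitive equilibrium price in a market of buyers with taste $b$. Thus $\mathsf{Comp}$ is the surplus that would result if the taste were public and the traders were price takers. With private values, where $\phi=1$ and $\psi=0$, we have $\mathsf{Comp}=\mathsf{FB}$.

\subsection{Proof of Lower Bound}
\begin{theorem}\label{thm:lemons}
There is a BIC and ex-post IR mechanism with no expected deficit whose gains-from-trade are at least $\mathsf{Comp}/7$.
\end{theorem}

\begin{proof}
Let $\mathcal{R}$ consist of the offers $[b_0,\infty)\times(-\infty,p]$ for which $b_0$ and $p$ are in the supports of $F$ and $G$ and
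\begin{equation}\label{eq:even}
\E\big[(v(b_0,c)-p)\cdot\one\{c\le p\}\big]\ge0.
\end{equation}
The supported pairs in their union are exactly the marketable ones. Since $v(b_0,\cdot)$ is nondecreasing, \eqref{eq:even} gives $v(b_0,p)\ge p$, that is, $b_0\ge g(p)$. So $b\ge g(c)$ for every marketable pair.

Let $\bar\phi=\E[\phi(c)]$, and define the quality-weighted prior $\d G_\phi=\phi\d G/\bar\phi$. Apply \Cref{prop:super} to $\mathcal{R}$ with the priors $F$ and $G_\phi$, and let $(b_k,p_k)$ describe the $k$-th selected offer. On reports $(b',c')$, execute this offer with probability $y_k(b',c')$. The buyer then pays $v(b_k,c')$ and the seller receives $p_k$. When reports are truthful, the utilities from this trade are $(b-b_k)\phi(c)\ge0$ and $p_k-c\ge0$. So the mechanism is ex-post IR.

By part (b), the expected utilities of a buyer of type $b$ reporting $b'$ and of a seller of type $c$ reporting $c'$ are
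$$\bar\phi\sum_kw_kr_k\,(b-b_k)\,\one\{b'\ge b_k\}\qquad\text{and}\qquad\sum_kw_kq_k\,(p_k-c)\,\one\{c'\le p_k\}.$$
Truthful reports maximize every term, so the mechanism is BIC. Integrating over the buyer first and using (b) again, the expected budget surplus is
$$\sum_kw_kq_k\,\E\big[(v(b_k,c)-p_k)\cdot\one\{c\le p_k\}\big],$$
which is nonnegative by \eqref{eq:even}.

Finally, $h(b,c)=(b-g(c))^+$ is monotone on the supports, which is all that part (c) uses. Only marketable pairs trade, and for them $v-c=\phi h$. So the gains-from-trade equal
\[\bar\phi\iint hx\d F\d G_\phi\ \ge\ \frac{\bar\phi}{7}\iint h\,\one\{\text{marketable}\}\d F\d G_\phi=\frac{\mathsf{Comp}}{7}.\qedhere\]
\end{proof}

\section{Upper Bounds}\label{sec:upper}
In this section we return to private values. We use repeatedly that in a feasible mechanism, the expected utilities of the two traders sum to at most the gains-from-trade.

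\subsection{The Probability of Trade}
The example below uses exponential priors, as does the $2/e$ bound for the gains-from-trade of \citet{BM16}.

\begin{proof}[Proof of \Cref{thm:upper}]
Let $v$ and $L-c$ be independent exponential variables of mean $1$, where $L>0$, and let $Z=v-c$. Then $\Pr[Z\ge z]=(1+L+z)e^{-L-z}$ for $z\ge0$.

Take a feasible mechanism, and let $X(v)=\E_c[x(v,c)]$. By BIC and interim IR, a buyer of value $v$ has utility at least $\int_0^vX(z)\d z$. So his expected utility is at least $\int_0^\infty X(z)e^{-z}\d z=\E[x]$. The same holds for the seller. Hence $2\E[x]\le\E[Zx]$, and
$$\E[x]\le\E[(Z-1)x]\le\E[(Z-1)^+]=(L+3)e^{-L-1}.$$
The ratio of this bound to $\Pr[Z\ge0]=(L+1)e^{-L}$ tends to $1/e$ as $L\to\infty$.
\end{proof}

Next we show that the mechanisms studied earlier do not solve \Cref{prob:volume}.

\begin{proposition}\label{prop:old}
For each of the fixed-price, random-offerer and second-best mechanisms, there are priors for which $\Pr[\text{trade}\mid v\ge c]$ is arbitrarily small.
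\end{proposition}

\begin{proof}
\emph{Fixed price.} In the preceding example, every price trades with probability at most $e^{-L}$. This is a $1/(L+1)$ fraction of $\Pr[v\ge c]$.

\emph{Random offerer.} Let $\varepsilon>0$ be small. Let $v=1$ with probability $\varepsilon$, and $v=\varepsilon^2$ otherwise. Let $c=-1$ with probability $\varepsilon$, and $c=0$ otherwise. All trades are efficient. A seller of cost $0$ asks for the price $1$, and a buyer of value $\varepsilon^2$ offers the price $-1$. So this pair never trades, and the probability of trade is at most $2\varepsilon$.

\emph{Second best.} Let $v=1$ with probability $\varepsilon$, and $v=\varepsilon^3$ otherwise. Let $c$ be uniform on $\{0,1-\varepsilon\}$, so that $\Pr[v\ge c]\ge\frac12$. For a second-best mechanism with gains-from-trade $\mathsf{GFT}$, write $x_1=x(\varepsilon^3,0)$ and $x_2=x(1,1-\varepsilon)$. Comparison with the fixed price $1-\varepsilon$ gives
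$$\varepsilon+\varepsilon^2\le2\,\mathsf{GFT}\le\varepsilon+\varepsilon^2x_2+\varepsilon^3,$$
so $x_2\ge1-\varepsilon$. The high buyer can imitate the low one, so his utility is at least $(1-\varepsilon^3)x_1/2$. The cheap seller can imitate the expensive one, so her utility is at least $(1-\varepsilon)\varepsilon x_2$. Therefore
$$\varepsilon(1-\varepsilon^3)x_1+\varepsilon(1-\varepsilon)^2\le2\,\mathsf{GFT}\le\varepsilon+\varepsilon^2+\varepsilon^3.$$
This gives $x_1\le3\varepsilon/(1-\varepsilon^3)$. An efficient trade thus occurs with probability at most $x_1/2+\varepsilon=O(\varepsilon)$.
\end{proof}

\subsection{Many Contracts}
Suppose now that the two traders may sign at most one of several contracts. A type specifies a value $v(a)$ or a cost $c(a)$ for each contract $a$, and the two types are independent. The \emph{surplus} of a mechanism is $v(a)-c(a)$ if it selects $a$, and $0$ if it selects nothing. Let $H$ be the first-best surplus. By \citet{BCWWX26}, some feasible mechanism has expected surplus at least $\E[H]/2$.

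\begin{theorem}\label{thm:multi}
For every $\kappa>0$ there is a finite instance in which no feasible mechanism satisfies $\Pr[\text{surplus}\ge t]\ge\kappa\Pr[H\ge t]$ for all $t>0$.
\end{theorem}

\begin{proof}
Fix an integer $K\ge2$. The buyer's type $n$ and the seller's type $m$ are i.i.d.\ on $\{0,\dots,K\}$, with $\Pr[n\ge\ell]=K^{-\ell}$ for $0\le\ell\le K$. Then $\E[K^n]=K$. The contracts are the pairs $(i,j)\in\{0,\dots,K\}^2$, with
$$v_n(i,j)=\begin{cases}K^{n+j}&\text{if }n\ge i,\\-K^{2K}&\text{otherwise,}\end{cases}\qquad
c_m(i,j)=\begin{cases}\frac12K^{i+j}-K^{m+i}&\text{if }m\ge j,\\K^{2K}&\text{otherwise.}\end{cases}$$
Adding one large constant to all values and costs makes them nonnegative and changes nothing else.

Call a contract \emph{admissible} if $i\le n$ and $j\le m$. Other contracts have surplus at most $0$. The contract $(n,m)$ has surplus $\frac32K^{n+m}$. An admissible contract that differs from it in one coordinate has surplus at most $K^{n+m}+\frac12K^{n+m-1}$. One that differs in both has surplus at most $2K^{n+m-1}$. So $H=\frac32K^{n+m}$, and only $(n,m)$ attains it.

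Take a feasible mechanism, and let $a$ be the selected contract. Type $n+1$ can imitate type $n$, and $\Pr[n>\ell]=\Pr[n=\ell]/(K-1)$ for $\ell<K$. Summing these incentive constraints and using interim IR, the buyer's expected utility is at least $\E[v_n(a)-\tilde v_n(a)]$. Likewise the seller's is at least $\E[\tilde c_m(a)-c_m(a)]$. Here
$$\tilde v_n=v_n-\frac{v_{n+1}-v_n}{K-1},\qquad\tilde c_m=c_m+\frac{c_m-c_{m+1}}{K-1}\qquad(n,m<K),$$
while $\tilde v_K=v_K$ and $\tilde c_K=c_K$. Hence
\begin{equation}\label{eq:virtual}
\E\big[\tilde v_n(a)-\tilde c_m(a)\big]\ge0.
\end{equation}

Values increase with $n$ and costs decrease with $m$, so $\tilde v_n-\tilde c_m\le v_n-c_m$ always. Let $\mathcal{T}$ be the event that $n=K$ or $m=K$. Then $\E[K^{n+m}\one_{\mathcal{T}}]\le2K$, so $\mathcal{T}$ contributes at most $3K$ to \eqref{eq:virtual}. Outside $\mathcal{T}$, an admissible contract has $\tilde v_n-\tilde c_m=-\frac12K^{i+j}$, and any other outcome contributes at most $0$. Thus \eqref{eq:virtual} gives $\E[K^{n+m}\one\{a=(n,m)\}\one_{\mathcal{T}^c}]\le6K$, and so
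$$\E\big[K^{n+m}\one\{a=(n,m)\}\big]\le8K.$$

Let $\Phi(z)=0$ for $z<\frac32$, and $\Phi(z)=K^\ell$ for $\frac32K^\ell\le z<\frac32K^{\ell+1}$ with integer $\ell\ge0$. Then $\E[\Phi(H)]=K^2$. When $a\ne(n,m)$ we have $\Phi(\text{surplus})\le K^{n+m-1}$. Therefore $\E[\Phi(\text{surplus})]\le K+8K=9K$. Since $\Phi$ is a nonnegative combination of indicators $\one\{z\ge t\}$ with $t>0$, the tail guarantee would force $9K\ge\kappa K^2$. This fails for $K>9/\kappa$.
\end{proof}

\end{document}
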